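\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry,enumerate,mathpazo}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\par\medskip}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Vacancy chains and the listing of all stable many-to-many matchings with ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider many-to-many matching markets with contracts in which doctors and hospitals have quotas and may be indifferent between contracts. The weakly stable allocations of such a market need not form a lattice, and it is NP-complete to decide whether a given contract belongs to one of them. Whether they can all be listed efficiently has been an open question even for marriage markets. We give a deterministic algorithm that lists them with polynomial delay. It works by reversing the vacancy chains that lead from envy-free allocations to stable ones.
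\end{abstract}

\section{Introduction}\label{intro}

Ties are common in two-sided markets: schools sort applicants into a few priority classes, and hospitals give the same score to many doctors.

In this paper, we study how to list all the weakly stable allocations of a market with ties. An allocation is weakly stable if there is no unsigned contract that both of its parties strictly wish to sign. With strict preferences, the stable allocations form a distributive lattice, and this structure yields efficient listing algorithms. With ties, the lattice is lost and stable allocations can have different sizes. Trying every way of breaking the ties takes exponential time even when there are few stable allocations. Backtracking over contracts runs into the NP-completeness of deciding whether a contract belongs to some weakly stable allocation \citep{manlove2002}. \citet[Chapter 3]{manlove2013} records the existence of an efficient listing algorithm as an open problem for marriage markets.

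We solve this problem, and we do so for many-to-many markets with arbitrary ties on both sides. Our algorithm has polynomial delay: the time before the first output, between consecutive outputs, and after the last output is bounded by a polynomial in the number of contracts. Marriage markets with ties and incomplete lists, and hospitals/residents markets with ties, are special cases.

Our starting point is the re-equilibration process of \citet{bonifacio2022}, which builds on \citet{blum1997} and \citet{wu2018}. In that process, a hospital with a vacancy signs its best blocking contract. The doctor it hires may then leave another hospital, which inherits the vacancy. Every allocation along the way is envy-free, and the last one is stable. We use the process to pass between stable allocations that come from different ways of breaking ties. Changing one tie-breaking decision opens a vacancy on each side of the market. We show that the two resulting chains can be made to meet, and that repeating this takes every weakly stable allocation to one fixed allocation. Hence all of them can be generated from that allocation by reversing chains.

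The difficulty is that a reversed chain has many choices, so a naive search may produce the same allocation exponentially often. We single out certain \emph{clean} reversed chains, which can be reconstructed from the allocation they produce and a bounded number of contracts. A search for clean chains meets obstructions. However, every minimal obstruction can itself be closed into a cycle that produces a stable allocation. So the time spent on obstructions is paid for by output.

Listing algorithms have a long history in matching theory. For strict preferences they rest on the rotations of \citet{irving1986}; see \citet{gusfield1987} for marriage markets and \citet{eirinakis2012} for many-to-many markets. \citet{karzanov2025} extends rotations to integer choice functions. With ties there are two more demanding notions, strong stability and super-stability \citep{irving1994}. Such matchings may fail to exist, but they retain a lattice structure \citep{spieker1995,kunysz2016}. For weak stability, the closest result we know is due to \citet{scott2005}, who finds in polynomial time a second weakly stable marriage when there is one. We are not aware of an earlier algorithm whose total running time is polynomial in the sizes of the market and of the output. Cycles that preserve weak stability also appear in \citet{erdil2008}, where they serve to improve the welfare of one side.

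We borrow four tools from the theory of algorithms. Passing through a sequence of intermediate instances goes back to \citet{tsukiyama1977}. Generating objects by reversing a process that simplifies them is the principle of \citet{avis1996}. The automaton that avoids known obstructions is that of \citet{aho1975}. The use of a queue to make the outputs regular is standard \citep[see][]{capelli2019}.

Section \ref{model} sets out the model. Section \ref{results} defines reversed chains, shows that they reach every stable allocation, and presents the algorithm. Section \ref{conclusion} discusses what remains open. The proofs are collected in the Appendix.

\section{Model and preliminaries}\label{model}

A \textbf{market} $M$ has finite sets of \emph{doctors} $D$, \emph{hospitals} $H$, and \emph{contracts} $X$. Each contract has two \emph{parties}, a doctor and a hospital, and we say that it \emph{joins} them. Let $m=|X|$. For $Y\subseteq X$ and $a\in D\cup H$, we write $Y_a$ for the contracts of $Y$ to which $a$ is a party.

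Each agent $a$ has a quota $q_a\geq 1$ and gives each $x\in X_a$ a \textbf{rank} $r_a(x)\in\{1,\dots,m\}$. Lower ranks are better, and equal ranks are ties. Unacceptable contracts are simply left out of $X$, and so are agents without contracts.

An \textbf{allocation} is a set $Y\subseteq X$ with $|Y_a|\leq q_a$ for every agent $a$.\footnote{Two parties may sign several contracts with each other. This makes no difference when each pair has at most one contract, or when all agents on one side have quota one.} It is \textbf{full} if $|Y_a|=q_a$ for every $a$. The \textbf{threshold} of $a$ at $Y$ is
\[
t_Y(a)=\begin{cases}\max\{r_a(y):y\in Y_a\}&\text{if }|Y_a|=q_a,\\ \infty&\text{otherwise.}\end{cases}
\]

\begin{definition}
A contract $x\notin Y$ \textbf{blocks} the allocation $Y$ if $r_a(x)<t_Y(a)$ for both of its parties $a$. The allocation is \textbf{(weakly) stable} if no contract blocks it.
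\end{definition}

In words, each party of a blocking contract either has a vacancy or strictly prefers that contract to one it holds. We write $\mathcal S(M)$ for the set of stable allocations, and from now on we omit the word ``weakly''. One stable allocation can be found in polynomial time by breaking ties and running deferred acceptance \citep{gale1962,fleiner2003}.

\begin{example}
Let all quotas be one, and let $X=\{x_{11},x_{12},x_{21}\}$, where $x_{ij}$ joins $d_i$ and $h_j$. Doctor $d_1$ prefers $x_{11}$ to $x_{12}$, and $h_1$ is indifferent between $x_{11}$ and $x_{21}$. The stable allocations are $\{x_{11}\}$ and $\{x_{12},x_{21}\}$. They have different sizes, and the two doctors disagree about which is better. Letting each doctor choose from their union gives $\{x_{11},x_{21}\}$, which is not an allocation.
\end{example}

An algorithm lists a set with \textbf{polynomial delay} if it outputs each element exactly once, and never runs for more than $\poly(m)$ steps without producing an output or halting \citep{johnson1988}. We work with a random access machine.

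Call a market \textbf{full} if all its stable allocations are full. It is enough to treat such markets.

\begin{proposition}\label{padding}
Every market $M$ can be extended in polynomial time to a full market $\widehat M$ such that $Z\mapsto Z\cap X$ is a bijection from $\mathcal S(\widehat M)$ to $\mathcal S(M)$.
\end{proposition}

We therefore assume that $M$ is full, except in the statements of Theorem \ref{main} and its corollary. For each agent $a$, fix a strict order $\succ_a$ on $X_a$ that breaks ties: $r_a(x)<r_a(y)$ implies $x\succ_a y$. We write $x\succeq_a y$ if $x\succ_a y$ or $x=y$.

Let $Y$ be stable. A contract $x\notin Y$ joining $a$ and $b$ is an \textbf{offer to $a$} at $Y$ if $r_b(x)<t_Y(b)$. We use the following notation:
\begin{enumerate}[(i)]
\item $s_Y(a)$ is the $\succ_a$-worst contract in $Y_a$;
\item $p_Y(a)$ is the $\succ_a$-best offer to $a$ at $Y$;
\item $c_Y(a)=r_a(p_Y(a))$.
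\end{enumerate}
If $a$ has no offer, we set $c_Y(a)=\infty$ and regard $x\succ_a p_Y(a)$ as true for all $x\in X_a$. Stability of $Y$ says that
\begin{equation}\label{stable}
t_Y(a)\leq c_Y(a)\quad\text{for every agent }a.
\end{equation}

Suppose that $a$ has an offer. Let $\psi_Y(a)$ be the other party of $p_Y(a)$, and let $\varphi_Y(a)$ be the other party of $s_Y(\psi_Y(a))$. If $a$ fills a vacancy with its best offer, then $\psi_Y(a)$ gives up its worst contract and the vacancy moves to $\varphi_Y(a)$. This is one round of the operator of \citet{bonifacio2022}, applied to a single vacancy, which here may be on either side of the market.

The sequence $a,\varphi_Y(a),\varphi_Y^2(a),\dots$ is the \textbf{vacancy chain} from $a$. It \textbf{terminates} if it reaches an agent with no offer. Otherwise it enters a cycle of $\varphi_Y$. Such a cycle defines a \textbf{rotation}: for each $a$ on it, add $p_Y(a)$ and remove $s_Y(\psi_Y(a))$. The rotation is \textbf{led} by the side to which these agents $a$ belong.

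\section{Results}\label{results}

This section has three parts. The first introduces the moves used by the algorithm and bounds the number of ways in which they can produce an allocation. The second shows that these moves reach every stable allocation. The third shows how to generate the moves and states the main theorem.

\subsection{Reversed vacancy chains}

Fix a stable allocation $Y$. A \textbf{step} is a triple $(a,y,x)$ with $y\in Y_a$ and $x\in X_a\setminus Y$; in it, $a$ \emph{gives up} $y$ and \emph{signs} $x$. A step of a hospital \textbf{follows} a step of a doctor if both sign the same contract. A step of a doctor \textbf{follows} a step of a hospital if both give up the same contract.

An \textbf{exchange cycle} at $Y$ is a cyclic sequence of steps of distinct agents in which each step follows the previous one. Its \textbf{outcome} is the full allocation obtained by carrying out all its steps. Rotations are exchange cycles. When a rotation is undone, two kinds of steps occur.

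\begin{definition}
A step $(a,y,x)$ is
\begin{enumerate}[(i)]
\item \textbf{rising} if $r_a(x)\leq r_a(y)=t_Y(a)$ and $y\succ_a p_Y(a)$;
\item \textbf{falling} if $r_a(y)<r_a(x)\leq c_Y(a)$ and $s_Y(a)\succ_a x$.
\end{enumerate}
A \textbf{walk} is a sequence of rising and falling steps, each following the previous one, in which the two kinds alternate, except that a rising step of a doctor may be followed by a rising step of a hospital.
\end{definition}

A rising step undoes the move of an agent who filled a vacancy with its best offer. A falling step undoes the move of the agent who made that offer. The exception in the definition marks the place where two chains, one on each side of the market, began.

\begin{remark}\label{order}
Call rising steps of doctors and falling steps of hospitals \textbf{early}, and the other rising and falling steps \textbf{late}. In a walk, a late step is never followed by an early one. In particular, every falling step of a hospital comes before every falling step of a doctor.
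\end{remark}

Let $z\in X_a\setminus Y$. A rising step $(a,y,x)$ \textbf{wants} $z$ if $z\succ_a y$. A falling step $(a,y,x)$ \textbf{wants} $z$ if $r_a(z)<r_a(x)$.

\begin{definition}
An ordered pair $(u,v)$ of rising or falling steps is a \textbf{conflict} if either
\begin{enumerate}[(i)]
\item $u$ and $v$ are steps of the same agent, or
\item $u$ is a step of a hospital, $v$ is a step of a doctor, and some contract is wanted by both.
\end{enumerate}
A walk $u_1,\dots,u_k$ is \textbf{clean} if no pair $(u_i,u_j)$ with $i<j$ is a conflict. It is \textbf{critical} if $k\geq2$ and the only such conflict has $i=1$ and $j=k$.
\end{definition}

Thus, the critical walks are the minimal obstructions to being clean. We now turn walks into moves between stable allocations.

\begin{definition}\label{defswitch}
A \textbf{switch} at $Y$ is an exchange cycle that has a stable outcome and becomes a clean walk, possibly empty, when one step or two consecutive steps are deleted.

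A \textbf{pivoted cycle} at $Y$ is an exchange cycle with a marked step $(g,y,x)$, its pivot, such that:
\begin{enumerate}[(i)]
\item $r_g(x)\leq c_Y(g)$;
\item the other steps form a clean walk, and the one that gives up $y$ is rising;
\item no falling step of this walk wants a contract $z\in X_g\setminus Y$ with $r_g(z)<r_g(x)$.
\end{enumerate}
\end{definition}

Pivoted cycles are the moves that the algorithm needs. The next proposition says that they are switches, and that each obstruction to them also gives a switch.

\begin{proposition}\label{closing}
Let $Y$ be stable.
\begin{enumerate}[(i)]
\item Every pivoted cycle at $Y$ is a switch.
\item From a critical walk $u_1,\dots,u_k$ one can compute, in polynomial time, a switch on the same agents that contains $u_2,\dots,u_{k-1}$ as consecutive steps.
\end{enumerate}
\end{proposition}

The purpose of requiring cleanness is that a switch can then be reconstructed from its outcome and six of its steps.

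\begin{theorem}\label{multiplicity}
For each allocation $Z$, there are at most $(2m^2+1)^6$ pairs $(Y,C)$ such that $Y$ is stable and $C$ is a switch at $Y$ with outcome $Z$.
\end{theorem}

The following example shows a critical walk and the repetition that it detects.

\begin{example}
Consider three doctors and three hospitals, all with quota one, and the following ranks:
\[
\begin{array}{|c||c|c|c||c|c|c|}\hline
\text{rank}&d_1&d_2&d_3&h_1&h_2&h_3\\ \hline\hline
1&x_{13}&x_{21}&x_{32}&x_{11}&x_{22}&x_{33}\\
2&x_{12},\,x_{11}&x_{22}&x_{33}&x_{21}&x_{12}&x_{13}\\
3&&x_{23}&x_{31}&x_{31}&x_{32}&x_{23}\\ \hline
\end{array}
\]
Break the tie by $x_{12}\succ_{d_1}x_{11}$. The stable allocations are
\[
Y=\{x_{11},x_{22},x_{33}\},\qquad Y'=\{x_{12},x_{21},x_{33}\},\qquad Y''=\{x_{13},x_{21},x_{32}\}.
\]
At $Y$, the walk
\[
(h_2,x_{22},x_{32}),\quad(d_2,x_{22},x_{21}),\quad(h_1,x_{11},x_{21}),\quad(d_1,x_{11},x_{13})
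\]
is critical, because its first and last steps both want $x_{12}$. If $h_2$ and $d_1$ sign $x_{12}$ instead, the walk closes and produces $Y'$. Continuing it through $h_3$ and $d_3$ would produce $Y''$, which a shorter exchange cycle also produces from $Y'$.
\end{example}

\subsection{Reaching every stable allocation}

Let $M_0$ be the market in which each agent $a$ ranks contracts strictly, according to $\succ_a$. We restore the ties gradually. Fix a sequence
\[
M_0,M_1,\dots,M_L=M,\qquad L\leq 2m,
\]
in which each market arises from the previous one by merging two consecutive indifference classes of one agent. A merger creates no blocking contract, so
\[
\mathcal S(M_0)\subseteq\mathcal S(M_1)\subseteq\dots\subseteq\mathcal S(M_L).
\]
Hence all these markets are full. The orders $\succ_a$ break ties in each of them, so the preceding definitions and results apply to each $M_j$, with its own ranks.

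A \textbf{move in $M_j$} replaces an allocation $Y\in\mathcal S(M_j)$ by the outcome of a pivoted cycle at $Y$ in $M_j$.

\begin{theorem}\label{reach}
There is an allocation $Y^0\in\mathcal S(M_0)$, computable in polynomial time, such that:
\begin{enumerate}[(i)]
\item every allocation in $\mathcal S(M_0)$ can be reached from $Y^0$ by moves in $M_0$;
\item for $j\geq1$, every allocation in $\mathcal S(M_j)$ can be reached from some allocation in $\mathcal S(M_{j-1})$ by moves in $M_j$.
\end{enumerate}
\end{theorem}

Part (i) is a version of the classical theory of rotations. Part (ii) is proved by re-equilibrating in the opposite direction. Suppose an allocation is stable in $M_j$ but not in $M_{j-1}$. Then the agent whose classes were merged can exchange its worst contract for its best offer, and this starts two vacancy chains. After suitable rotations, either the allocation is already stable in $M_{j-1}$ or some contract joins the two chains and fills both vacancies. Undoing any one of these operations is a move.

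\subsection{Listing with polynomial delay}

A walk is clean exactly when no block of consecutive steps in it is a critical walk. So, once the critical walks are known, the clean ones are recognized by a finite automaton. The critical walks can be found in the same way, in order of length.

\begin{proposition}\label{generation}
Given a stable allocation $Y$, one can list first all critical walks at $Y$ and then all pivoted cycles at $Y$, without repetition, in such a way that the time spent while at most $k$ items have been listed is at most $(k+1)\poly(m)$.
\end{proposition}

The search keeps a dictionary of the allocations found so far, initially $\{Y^0\}$. It takes each allocation $Y$ in the dictionary in turn and does the following for each $j$ with $Y\in\mathcal S(M_j)$:
\begin{enumerate}[(i)]
\item For each critical walk at $Y$ in $M_j$, it generates the outcome of the switch given by Proposition \ref{closing} (ii).
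\item For each pivoted cycle at $Y$ in $M_j$, it generates the outcome.
\end{enumerate}
Each generated allocation is added to the dictionary at once, unless it is already there.

Proposition \ref{closing} shows that the search finds only stable allocations, and Theorem \ref{reach} shows that it finds all of them. By Proposition \ref{generation}, its work is at most a polynomial times the number of allocations generated. By Theorem \ref{multiplicity}, each allocation is generated only polynomially often. This leads to our main result.

\begin{theorem}\label{main}
There is a deterministic algorithm that lists the weakly stable allocations of any many-to-many market with ties, with polynomial delay.
\end{theorem}

Finding a largest weakly stable allocation and deciding whether a given contract belongs to a weakly stable allocation are both NP-hard \citep{manlove2002}. Theorem \ref{main} implies that these problems are hard only in markets with many stable allocations.

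\begin{corollary}\label{consequences}
For any market $M$:
\begin{enumerate}[(i)]
\item given $k\geq1$, one can find $\min\{k,|\mathcal S(M)|\}$ distinct stable allocations in time $k\poly(m)$;
\item any objective computable in polynomial time can be optimized over $\mathcal S(M)$ in time $|\mathcal S(M)|\poly(m)$.
\end{enumerate}
\end{corollary}

\section{Concluding remarks}\label{conclusion}

Ties destroy the lattice of stable allocations, but the vacancy chain dynamics survive. We have shown that these dynamics connect all weakly stable allocations, and that they can be reversed with little enough repetition to give polynomial delay.

We made no attempt to lower the degree of the polynomial, which is large. The algorithm also stores the allocations and critical walks that it finds, so its memory can be exponential in $m$. We do not know whether polynomial delay and polynomial space can be achieved together. Finally, our proofs use quotas and ranks. It would be interesting to know whether the result extends to substitutable choice correspondences.

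\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{padding}]
Replacing $q_a$ by $\min\{q_a,|X_a|\}$ changes neither the allocations nor their blocking contracts, so assume $q_a\leq m$. Add a hospital $h^*$ with quota $\sum_{d\in D}q_d$ and a doctor $d^*$ with quota $\sum_{h\in H}q_h$. Give each original agent $a$ exactly $q_a$ new \emph{filler} contracts with the new agent on the other side. Agent $a$ ranks its fillers strictly, and as worse than all its original contracts. Each new agent ranks its fillers arbitrarily. Finally, add $m$ contracts joining $d^*$ and $h^*$. Both rank these strictly, in the same order, and as worse than all fillers.

Let $Z\in\mathcal S(\widehat M)$ and $Y=Z\cap X$. Suppose that a filler $f$ of an original doctor $d$ is not in $Z$. Then $h^*$ has a vacancy or holds a contract with $d^*$, so $r_{h^*}(f)<t_Z(h^*)$. By stability, $r_d(f)\geq t_Z(d)$. It follows that each original doctor $d$ holds exactly her best $q_d-|Y_d|$ fillers. The same is true of each original hospital.

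Thus $d^*$ and $h^*$ each have $|Y|\leq m$ positions left, and stability forces them to sign their best $|Y|$ joint contracts. So $Z$ is full and is determined by $Y$.

Conversely, complete any allocation $Y$ of $M$ in this way. No new contract blocks the completion, and an original contract blocks it if and only if it blocks $Y$. This proves the bijection.
\end{proof}

When $Y$ is replaced by $Y'$, call an agent $a$ \textbf{harmed} if $t_{Y'}(a)>t_Y(a)$. The following lemma is our counterpart of the fact that a vacancy chain preserves envy-freeness.

\begin{lemma}\label{criterion}
Let $Y$ be stable, and let $Y'$ be an allocation such that:
\begin{enumerate}[(a)]
\item $t_{Y'}(a)\leq c_Y(a)$ for every agent $a$;
\item each $y\in Y\setminus Y'$ has an unharmed party $b$ with $r_b(y)=t_Y(b)$.
\end{enumerate}
Then every contract that blocks $Y'$ lies outside $Y$ and joins two harmed agents.
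\end{lemma}

\begin{proof}
Let $z$ block $Y'$. If $z\in Y$, then (b) gives a party $b$ with $r_b(z)=t_Y(b)\geq t_{Y'}(b)$, which is impossible. So $z\notin Y$. If a party $b$ of $z$ is unharmed, then $r_b(z)<t_Y(b)$, so $z$ is an offer at $Y$ to its other party $a$. By (a), $r_a(z)\geq c_Y(a)\geq t_{Y'}(a)$, which is again impossible.
\end{proof}

We will use the following observation without further mention. If the only change for $a$ is the step $(a,y,x)$, then $t_{Y'}(a)\leq\max\{t_Y(a),r_a(x)\}$. By \eqref{stable}, condition (a) then holds for $a$ whenever $r_a(x)\leq c_Y(a)$, and it also holds for agents who do not move. Moreover, $a$ is harmed if and only if $r_a(x)>t_Y(a)$, in which case $t_{Y'}(a)=r_a(x)$. In particular, rising and falling steps satisfy (a), and a rising step does not harm its agent.

\medskip

\begin{proof}[Proof of Proposition \ref{closing}]
When two consecutive steps of a walk give up the same contract, one of them is rising. If that step is carried out unchanged, its agent is a party as required in Lemma \ref{criterion} (b).

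(i) Conditions (i) and (ii) of Definition \ref{defswitch} give the hypotheses of Lemma \ref{criterion}. So a contract $z$ that blocks the outcome lies outside $Y$ and joins two harmed agents. Each of them strictly prefers $z$ to the contract that it signs. If one of them is $g$, then the other makes a falling step that wants $z$, contrary to condition (iii). Otherwise both make falling steps of the walk. By Remark \ref{order}, the step of the hospital comes first, so the walk is not clean. Hence the outcome is stable.

(ii) Write $u_i=(a_i,y_i,x_i)$. The steps $u_2,\dots,u_{k-1}$ form a clean walk, so it suffices to close them into an exchange cycle with a stable outcome. There are two cases.

\medskip
\noindent\textbf{Case 1: $\boldsymbol{a_1=a_k}$.} Call this agent $g$. Replace $u_1$ and $u_k$ by the single step $(g,y_1,x_k)$ if $g$ is a hospital, and by $(g,y_k,x_1)$ if $g$ is a doctor. The agents $a_1,\dots,a_{k-1}$ are distinct, so this gives an exchange cycle. It satisfies condition (a).

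Suppose that $g$ is a hospital. Condition (b) needs to be checked only for $y_1$, and only when $u_1$ is rising. In that case $u_1$ is late. Then $u_k$ is late too, and hence rising. So $g$ is unharmed and $r_g(y_1)=t_Y(g)$, as required.

If $g$ is harmed, then $u_k$ is falling, so every step is early and no doctor is harmed. If $g$ is unharmed, then a blocking contract would be wanted by two falling steps among $u_2,\dots,u_{k-1}$, and these would form a conflict by Remark \ref{order}. In both situations the outcome is stable by Lemma \ref{criterion}.

The case of a doctor $g$ is symmetric. Indeed, exchanging the names of the two sides and reversing the order of steps preserves walks and conflicts, and it interchanges early and late steps.

\medskip
\noindent\textbf{Case 2: $\boldsymbol{a_1\neq a_k}$.} Then all the agents are distinct, $a_1$ is a hospital, and $a_k$ is a doctor. Among the contracts wanted by both $u_1$ and $u_k$, let $z$ be the $\succ_{a_k}$-best. Replace $x_1$ and $x_k$ by $z$. This gives an exchange cycle.

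If a modified step was rising, then $z$ has rank at most the threshold of its agent, who therefore remains unharmed. If it was falling, its agent now signs a contract of lower rank than before. So (a) and (b) hold.

By Lemma \ref{criterion}, a contract $z'$ that blocks the outcome lies outside $Y$ and joins two harmed agents. Their original steps are falling and want $z'$. By Remark \ref{order} these steps form a conflict, so they are $u_1$ and $u_k$. But $a_k$ is harmed and signs $z$, so $r_{a_k}(z')<r_{a_k}(z)$. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiplicity}]
Let $C$ be a switch at $Y$ with outcome $Z$. Delete one or two steps as in Definition \ref{defswitch}. By Remark \ref{order}, the remaining clean walk consists of an early part followed by a late part. Record the deleted steps and the first and last step of each part, using a blank when a step does not exist. There are at most $2m^2$ triples $(a,y,x)$ with $x,y\in X_a$, so there are at most $(2m^2+1)^6$ records. We show that $Z$ and the record determine $C$, and therefore $Y$.

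We reconstruct the late part from its first step onwards. Suppose that it is known up to a step that is not its last. That step determines the next agent, and one of the two contracts in the next step. If this agent is the one in the recorded last step, we are done. Otherwise there are two cases.

\medskip
\noindent\textbf{Case 1: the next agent is a doctor $\boldsymbol d$.} Her step $(d,y,x)$ is falling, and $y$ is known. Since $s_Y(d)\succ_d x$, we have $x=s_Z(d)$.

\medskip
\noindent\textbf{Case 2: the next agent is a hospital $\boldsymbol h$.} Its step $(h,y,x)$ is rising, and $x$ is known. Call a doctor \emph{identified} if she makes a deleted step, or a late step that comes before the step of $h$. Let $\tau(d)=t_Y(d)$ for identified doctors and $\tau(d)=t_Z(d)$ for all others. These numbers are determined by $Z$ and the steps already known. Hence so is the set
\[
O=\{z\in X_h\setminus Z:\ r_d(z)<\tau(d),\text{ where $d$ is the doctor of $z$}\}.
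\]
We claim that $y$ is the $\succ_h$-best element of $O$.

The step of $h$ is followed in the walk by a falling step $(d,y,x')$. Here $d$ is not identified, and $r_d(y)<r_d(x')=t_Z(d)$. So $y\in O$.

Now let $z\in O\setminus\{y\}$, with doctor $d$. Since $Y_h\setminus Z=\{y\}$, we have $z\notin Y$. If $r_d(z)<t_Y(d)$, then $z$ is an offer to $h$ at $Y$, and $y\succ_h z$ because the step of $h$ is rising. Otherwise,
\[
t_Y(d)\leq r_d(z)<\tau(d),
\]
so $d$ is harmed and not identified. She therefore makes a falling step after the step of $h$, and this step wants $z$. The walk is clean, so the step of $h$ does not want $z$. Again $y\succ_h z$, which proves the claim.

\medskip
This determines the late part. By the symmetry noted in the proof of Proposition \ref{closing}, the early part is determined from its last step backwards.
\end{proof}

For Theorem \ref{reach} we need a condition under which undoing an exchange cycle is a move. Consider an exchange cycle at a stable allocation $Z$, in which each agent $a$ on the cycle gives up $x_a\in Z$ and signs $y_a\notin Z$. Call $a$
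\begin{itemize}
\item a \textbf{chooser} if $y_a\succeq_a p_Z(a)$ and $r_a(y_a)\geq t_Z(a)$;
\item a \textbf{responder} if $x_a=s_Z(a)$ and $r_a(y_a)<t_Z(a)$.
\end{itemize}

\begin{lemma}\label{return}
Suppose that the cycle has an agent $g$ such that:
\begin{enumerate}[(R1)]
\item every other agent on the cycle is a chooser or a responder, the other party of $y_g$ is a chooser, and either $g$ is a chooser or $r_g(y_g)<t_Z(g)$;
\item on the path obtained by deleting $g$, choosers and responders alternate, except that a contract of $Z$ may join two consecutive choosers;
\item each contract $x$ that is given up has a party $b$ with $x=s_Z(b)$ and $y_b\succ_b x$;
\item no $z\notin Z$ joins two choosers $a,b$ with $z\succ_a y_a$ and $z\succ_b y_b$.
\end{enumerate}
Then the outcome $Y$ is stable, and $Z$ is the outcome of a pivoted cycle at $Y$. In particular, this holds for every rotation.
\end{lemma}

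\begin{proof}
We proceed in four steps.

\medskip
\noindent\textbf{Step 1: $\boldsymbol Y$ is stable.} By (R1) and \eqref{stable}, we have $r_a(y_a)\leq c_Z(a)$ on the cycle. Hence
\begin{equation}\label{bound}
t_Y(a)\leq c_Z(a)\quad\text{for every agent }a.
\end{equation}
The party $b$ in (R3) is unharmed, so Lemma \ref{criterion} applies to the passage from $Z$ to $Y$. Only choosers can be harmed. A contract blocking $Y$ would therefore violate (R4).

\medskip
\noindent\textbf{Step 2: $\boldsymbol{r_b(x_b)\leq c_Y(b)}$ for every $\boldsymbol b$ on the cycle.} Let $z\notin Y$ join $b$ and $a$, with $r_b(z)<r_b(x_b)$. Since $Z_b\setminus Y=\{x_b\}$, we have $z\notin Z$. Also $r_b(z)<t_Z(b)$, so $z$ is an offer to $a$ at $Z$. By \eqref{bound}, $r_a(z)\geq c_Z(a)\geq t_Y(a)$. Thus $z$ is not an offer to $b$ at $Y$.

It follows that $(b,y_b,x_b)$ is a falling step at $Y$ for every responder $b$.

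\medskip
\noindent\textbf{Step 3: $\boldsymbol{(a,y_a,x_a)}$ is rising at $\boldsymbol Y$ for every chooser $\boldsymbol a$.} We have
\[
r_a(x_a)\leq t_Z(a)\leq r_a(y_a)=t_Y(a).
\]
Let $z$ be an offer to $a$ at $Y$, with other party $b$. We must show that $y_a\succ_a z$. Note that $z\neq y_a$.

First suppose that $z=x_a$. The party supplied by (R3) cannot be $b$, since that would give $t_Y(b)\leq t_Z(b)=r_b(z)$. So it is $a$, and $y_a\succ_a z$.

Now suppose that $z\neq x_a$, so that $z\notin Z$. If $r_b(z)<t_Z(b)$, then $y_a\succeq_a p_Z(a)\succeq_a z$. Otherwise $b$ is harmed, so $b$ is a chooser with $r_b(z)<r_b(y_b)$. Then (R4) gives $y_a\succ_a z$.

\medskip
\noindent\textbf{Step 4: the reversed cycle is pivoted.} The steps $(a,y_a,x_a)$, taken in the opposite cyclic order, form an exchange cycle at $Y$ with outcome $Z$. Mark the step of $g$. Step 2 gives condition (i) of Definition \ref{defswitch}. By Steps 2 and 3 and (R2), the other steps form a walk. Indeed, two consecutive rising steps sign the same contract, so they belong to a doctor and then a hospital. By (R1), the step of the walk that gives up $y_g$ is rising.

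Suppose that the walk is not clean. Then a step of a hospital and a later step of a doctor both want some $z\notin Y$. If $z\in Z$, both steps sign $z$, so the step of the hospital comes immediately after that of the doctor on the cycle. This is impossible, because the step of the doctor is followed by a later step of the walk or by the pivot. So $z\notin Z$.

By (R4), the two agents are not both choosers. So one of them, say $b$, is a responder, and $r_b(z)<r_b(x_b)=t_Z(b)$. Thus $z$ is an offer at $Z$ to the other agent $a$. If $a$ is a chooser, then $y_a\succeq_a z$. If $a$ is a responder, then $r_a(z)\geq t_Z(a)=r_a(x_a)$. In neither case does the step of $a$ want $z$. This contradiction proves condition (ii).

Finally, suppose that the step of a responder $b\neq g$ wants $z\in X_g\setminus Y$. Then $z\neq x_b$, so $z\notin Z$ and $z$ is an offer to $g$ at $Z$. Hence $r_g(z)\geq t_Z(g)\geq r_g(x_g)$. This is condition (iii).

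\medskip
In a rotation, the agents on the leading side are choosers and the others are responders. So (R1)--(R4) hold with any responder as $g$.
\end{proof}

The \emph{total rank} of a side is the sum, over its agents, of the ranks of the contracts that they hold. A rotation led by one side strictly lowers the total rank of the other side.

\medskip

\begin{proof}[Proof of Theorem \ref{reach} (i)]
We work in $M_0$. Starting from any stable allocation, apply rotations led by the doctors until there are none. The total rank of the hospitals decreases each time, so at most $m^2$ rotations are applied. By Lemma \ref{return}, the starting allocation can be reached from the final one by moves. It remains to show that only one stable allocation has no rotation led by the doctors. That allocation is $Y^0$, and it is computed by applying this procedure to the result of deferred acceptance. The argument is the usual one for strict preferences.

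Let $Y$ and $Z$ be stable, and put
\[
A^+=\{a:t_Z(a)>t_Y(a)\},\qquad A^-=\{a:t_Z(a)<t_Y(a)\}.
\]
Since ranks are strict, stability implies that each contract in $Z\setminus Y$ has a party in $A^+$, and each contract in $Y\setminus Z$ has a party in $A^-$. Both allocations are full, so we can define $\delta(a)=|Z_a\setminus Y|=|Y_a\setminus Z|$. Then
\[
2|Z\setminus Y|=|Z\setminus Y|+|Y\setminus Z|\leq\sum_{a\in A^+}\delta(a)+\sum_{a\in A^-}\delta(a)\leq\sum_{a\in D\cup H}\delta(a)=2|Z\setminus Y|.
\]
Equality holds throughout. So every contract that lies in exactly one of $Y$ and $Z$ joins $A^+$ to $A^-$.

Suppose that $A^+$ contains a doctor $d$. Then $s_Z(d)\notin Y$, so its hospital is in $A^-$, and it is an offer to $d$ at $Y$. Hence $p=p_Y(d)$ exists and $r_d(p)\leq t_Z(d)$. Let $h=\psi_Y(d)$. If $p\in Z$, then $h\in A^-$. If $p\notin Z$, then $r_d(p)<t_Z(d)$, and stability of $Z$ gives $t_Z(h)\leq r_h(p)<t_Y(h)$. So $h\in A^-$ in both cases. Therefore $s_Y(h)\notin Z$, and its doctor $\varphi_Y(d)$ is in $A^+$. Thus the vacancy chain from $d$ does not terminate, and $Y$ has a rotation led by the doctors.

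Consequently, if neither $Y$ nor $Z$ has such a rotation, each doctor has the same threshold in both. These thresholds determine a stable allocation $Y$: the set $Y_h$ consists of the $q_h$ best contracts $x\in X_h$ among those whose doctor $d$ has $r_d(x)\leq t_Y(d)$. Hence $Y=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reach} (ii)]
We work in $M_j$. Let $U$ and $W$ be the two classes that were merged, with $U$ the better one, and let $w$ be their agent. We assume that $w$ is a hospital; the other case is symmetric.

Fix an allocation in $\mathcal S(M_j)$, and let $\mathcal R\subseteq\mathcal S(M_j)$ be the nonempty set of allocations from which it can be reached by moves in $M_j$. Suppose that $\mathcal R\cap\mathcal S(M_{j-1})=\emptyset$.

Each $Z\in\mathcal R$ is blocked in $M_{j-1}$ but not in $M_j$. This is possible only if $s_Z(w)\in W$ and $w$ has an offer in $U$. Together with \eqref{stable}, this gives
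\begin{equation}\label{new}
s_Z(w)\in W\quad\text{and}\quad p_Z(w)\in U\qquad\text{for all }Z\in\mathcal R.
\end{equation}

Let $\mathcal R_0$ be the set of those $Z\in\mathcal R$ that minimize $|Z\cap W|$. By \eqref{new}, no rotation at an allocation in $\mathcal R$ adds a contract of $W$. So, by Lemma \ref{return}, $\mathcal R_0$ is closed under rotations.

For $Z\in\mathcal R_0$, call the vacancy chain from the doctor of $s_Z(w)$ the \emph{doctor chain} of $Z$. An allocation that minimizes the total rank of the hospitals in $\mathcal R_0$ has no rotation led by the doctors, so its doctor chain terminates. Among the allocations in $\mathcal R_0$ whose doctor chain terminates, choose $Z$ to minimize the total rank of the doctors.

Let $h_0=w,h_1,h_2,\dots$ be the vacancy chain from $w$ at $Z$, and let $d_0,d_1,\dots$ be the doctor chain of $Z$. A contract $z\notin Z$ is a \textbf{link at $(i,k)$} if it joins $h_i$ and $d_k$ and satisfies
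\[
z\succeq_{h_i}p_Z(h_i)\qquad\text{and}\qquad z\succeq_{d_k}p_Z(d_k).
\]
We note that
\begin{equation}\label{shared}
\text{if }\psi_Z(h_i)=d_k\text{ or }\psi_Z(d_k)=h_i,\text{ then there is a link at }(i,k).
\end{equation}
In the first case $z=p_Z(h_i)$ is a link, because $r_{d_k}(z)<t_Z(d_k)\leq c_Z(d_k)$. The second case is symmetric. We now obtain a contradiction in each of three cases.

\medskip
\noindent\textbf{Case 1: there is a link.} Choose a pair $(i,k)$ that has a link and minimizes $i+k$. Let $z$ be the $\succ_{h_i}$-best link at $(i,k)$. Consider the agents
\[
h_0,\ \psi_Z(h_0),\ h_1,\ \dots,\ \psi_Z(h_{i-1}),\ h_i,\ d_k,\ \psi_Z(d_{k-1}),\ \dots,\ d_1,\ \psi_Z(d_0),\ d_0.
\]
They are distinct. Indeed, minimality shows that $h_0,\dots,h_i$ are distinct, and so are $d_0,\dots,d_k$. The intermediate agents within each chain are distinct because $\psi_Z(a)$ determines $\varphi_Z(a)$. A coincidence between the two chains is excluded by \eqref{shared} and minimality.

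For each $a\in\{h_0,\dots,h_{i-1},d_0,\dots,d_{k-1}\}$, add $p_Z(a)$ and remove $s_Z(\psi_Z(a))$. Also add $z$ and remove $s_Z(w)$. This is an exchange cycle. The agents $a$ just listed are choosers, and the agents $\psi_Z(a)$ are responders. Since $z$ does not block $Z$, at least one of $h_i$ and $d_k$ is a chooser. Fix one that is, and let $g$ be the other. We check the conditions of Lemma \ref{return}.
\begin{itemize}
\item (R1) holds because $z\succeq_g p_Z(g)$.
\item (R2) holds because alternation can fail only at $z$, which disappears with $g$, and at $s_Z(w)\in Z$.
\item (R3) holds through the responders, and through $w$ for the contract $s_Z(w)$, since $y_w\succeq_w p_Z(w)\succ_w s_Z(w)$ by \eqref{new}.
\item A contract violating (R4) would be a link at some $(i',k')$ with $i'\leq i$ and $k'\leq k$. By minimality $(i',k')=(i,k)$, and this contradicts the choice of $z$.
\end{itemize}
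So the outcome belongs to $\mathcal R$. But $w$ gives up a contract in $W$ and signs one outside $W$. This contradicts $Z\in\mathcal R_0$.

\medskip
\noindent\textbf{Case 2: there is no link, and the chain from $\boldsymbol w$ terminates.} Let $h_i$ and $d_k$ be the last agents of the two chains. Make the same changes as in Case 1, without adding a link. By \eqref{shared}, the agents involved are distinct. The result is an allocation $Y$ in which $h_i$ and $d_k$ have vacancies.

Since $c_Z(h_i)=c_Z(d_k)=\infty$, Lemma \ref{criterion} applies to the passage from $Z$ to $Y$. Hence a contract $z$ blocking $Y$ lies outside $Z$ and joins some $h_{i'}$ to some $d_{k'}$. Both of its parties $a$ have $r_a(z)<t_Y(a)\leq c_Z(a)$, so $z$ is a link. As there are no links, $Y$ is stable. This contradicts the fullness of $M_j$.

\medskip
\noindent\textbf{Case 3: there is no link, and the chain from $\boldsymbol w$ does not terminate.} The cycle that it enters defines a rotation led by the hospitals. Its outcome $Y$ lies in $\mathcal R_0$ and gives the doctors a lower total rank than $Z$. We show that $Y$ and $Z$ have the same doctor chain, which contradicts the choice of $Z$.

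First, $s_Y(w)=s_Z(w)$. Indeed, if $w$ takes part in the rotation, it signs a contract in $U$, and by the minimality of $|Z\cap W|$ it gives up no contract in $W$.

Second, by \eqref{shared}, no agent $d_k$ or $\psi_Z(d_k)$ takes part in the rotation. So these agents keep their contracts.

Third, the only hospitals whose thresholds can change are those $h_i$ that take part in the rotation. Each such threshold goes from $t_Z(h_i)$ to $c_Z(h_i)\geq t_Z(h_i)$. So $d_k$ loses no offer. A new offer $z$ to $d_k$ comes from one of these $h_i$ and satisfies $z\succ_{h_i}p_Z(h_i)$. Since $z$ is not a link, $d_k$ already has an offer at $Z$ that is $\succ_{d_k}$-better than $z$. Thus every $d_k$ has the same best offer at $Y$ as at $Z$, and the last one still has no offer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generation}]
Let $\Sigma$ be the set of rising and falling steps at $Y$, so that $|\Sigma|\leq 2m^2$. We regard walks as words over $\Sigma$. A \emph{factor} of a word is a block of consecutive letters. Clean walks have length at most $|\Sigma|$, and critical walks have length between $2$ and $|\Sigma|+1$.

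A shortest factor that is not clean is critical. This has two consequences. First, a walk is clean if and only if it has no critical factor. Second, a walk of length $\ell\geq2$ is critical if and only if its first and last steps form a conflict and it has no critical factor of length less than $\ell$.

\medskip
\noindent\textbf{Step 1: avoiding known critical walks.} Let $\mathcal C$ be a given set of critical walks. Following \citet{aho1975}, call a word a \emph{state} if it is a single letter or a nonempty prefix of a word in $\mathcal C$. For a nonempty word $\omega$, let $[\omega]$ be its longest suffix that is a state.

Let $v\in\Sigma$. If a suffix of $\omega v$ with at least two letters is a state, then deleting its last letter leaves a state, which must be a suffix of $[\omega]$. Hence $[\omega]$ and $v$ determine $[\omega v]$, and they determine whether $\omega v$ has a suffix in $\mathcal C$. They also determine whether $v$ may extend the walk $\omega$, because $[\omega]$ ends with the last letter of $\omega$.

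Therefore the walks with no factor in $\mathcal C$ correspond one-to-one to the directed paths, not necessarily simple, that start at a single letter in a certain graph on the states. Using a trie, this graph can be built in time $(|\mathcal C|+1)\poly(m)$.

Now prescribe a length $\ell\leq|\Sigma|+1$, a first letter, a last letter, and a set of permitted letters. Delete the arcs that append other letters. By backward induction, mark each pair $(\pi,e)$, with $e<\ell$, such that a path of exactly $e$ arcs leads from the state $\pi$ to a state ending in the prescribed last letter. A depth-first search through marked pairs never meets a dead end. So, after $(|\mathcal C|+1)\poly(m)$ steps of preparation, we can list the prescribed walks with no factor in $\mathcal C$, in time $\poly(m)$ each.

\medskip
\noindent\textbf{Step 2: the critical walks.} For $\ell=2,\dots,|\Sigma|+1$, let $\mathcal C$ consist of the critical walks of length less than $\ell$, which have already been listed. For each conflict $(u,v)$, apply Step 1 with length $\ell$, first letter $u$, and last letter $v$. This lists exactly the critical walks of length $\ell$.

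\medskip
\noindent\textbf{Step 3: the pivoted cycles.} Let $\mathcal C$ consist of all the critical walks. Fix a step $(g,y,x)$ with $r_g(x)\leq c_Y(g)$. Forbid the steps of $g$, the falling steps that give up $y$, and the falling steps excluded by Definition \ref{defswitch} (iii). The cycles with this pivot correspond exactly to the clean walks of permitted steps whose first step follows the pivot and whose last step is followed by it. List them by Step 1, for every length and every such choice of first and last step.

\medskip
Step 1 is used $\poly(m)$ times in all. Each time, $|\mathcal C|$ is at most the number of items already listed. The time bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{padding}, we may assume that $M$ is full. By Proposition \ref{closing}, every allocation generated by the search lies in some $\mathcal S(M_j)\subseteq\mathcal S(M)$. By Theorem \ref{reach} and induction on $j$, the search finds all of $\mathcal S(M_j)$ for every $j$. So it finds exactly $\mathcal S(M)$.

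Each pair $(Y,j)$ is processed at most once. A pivoted cycle is determined by its switch and its pivot. A critical walk is determined by its first and last steps together with the switch assigned to it. Applying Theorem \ref{multiplicity} in each of the $L+1$ markets, we see that any one allocation is generated at most $\poly(m)$ times.

Consider a moment at which the dictionary holds at most $k$ allocations, where $k\geq1$. At most $k(L+1)$ pairs $(Y,j)$ have been started, and at most $k\poly(m)$ allocations have been generated, counting repetitions. If the dictionary is stored as a trie, each operation on it takes polynomial time. By Proposition \ref{generation}, there is therefore a fixed polynomial $P=P(m)$ such that the search has taken at most $kP$ steps.

Run the search in blocks of $P+1$ steps, and put each allocation in a queue when it enters the dictionary. Output one allocation from the queue after each block. After $k$ blocks, either the search has ended or it has found more than $k$ allocations. So the queue is never empty when an output is due. When the search ends, output the rest of the queue and halt. Every stable allocation is output exactly once, and the delay is polynomial in $m$.
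\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
For (i), stop the algorithm after $k$ outputs, unless it halts earlier. For (ii), run it to the end and keep the best allocation.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aho and Corasick(1975)]{aho1975}
Aho, A. V. and M. J. Corasick (1975). Efficient string matching: an aid to bibliographic search. \emph{Communications of the ACM} 18, 333--340.

\bibitem[Avis and Fukuda(1996)]{avis1996}
Avis, D. and K. Fukuda (1996). Reverse search for enumeration. \emph{Discrete Applied Mathematics} 65, 21--46.

\bibitem[Blum et~al.(1997)]{blum1997}
Blum, Y., A. E. Roth, and U. G. Rothblum (1997). Vacancy chains and equilibration in senior-level labor markets. \emph{Journal of Economic Theory} 76, 362--411.

\bibitem[Bonifacio et~al.(2022)]{bonifacio2022}
Bonifacio, A. G., N. Gui\~naz\'u, N. Juarez, P. Neme, and J. Oviedo (2022). The lattice of envy-free many-to-many matchings with contracts. arXiv preprint.

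\bibitem[Capelli and Strozecki(2019)]{capelli2019}
Capelli, F. and Y. Strozecki (2019). Incremental delay enumeration: space and time. \emph{Discrete Applied Mathematics} 268, 179--190.

\bibitem[Eirinakis et~al.(2012)]{eirinakis2012}
Eirinakis, P., D. Magos, I. Mourtos, and P. Miliotis (2012). Finding all stable pairs and solutions to the many-to-many stable matching problem. \emph{INFORMS Journal on Computing} 24, 245--259.

\bibitem[Erdil and Ergin(2008)]{erdil2008}
Erdil, A. and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98, 669--689.

\bibitem[Fleiner(2003)]{fleiner2003}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Gale and Shapley(1962)]{gale1962}
Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

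\bibitem[Gusfield(1987)]{gusfield1987}
Gusfield, D. (1987). Three fast algorithms for four problems in stable marriage. \emph{SIAM Journal on Computing} 16, 111--128.

\bibitem[Irving(1994)]{irving1994}
Irving, R. W. (1994). Stable marriage and indifference. \emph{Discrete Applied Mathematics} 48, 261--272.

\bibitem[Irving and Leather(1986)]{irving1986}
Irving, R. W. and P. Leather (1986). The complexity of counting stable marriages. \emph{SIAM Journal on Computing} 15, 655--667.

\bibitem[Johnson et~al.(1988)]{johnson1988}
Johnson, D. S., M. Yannakakis, and C. H. Papadimitriou (1988). On generating all maximal independent sets. \emph{Information Processing Letters} 27, 119--123.

\bibitem[Karzanov(2025)]{karzanov2025}
Karzanov, A. V. (2025). A poset representation for stable contracts in a two-sided market generated by integer choice functions. arXiv:2512.05942.

\bibitem[Kunysz et~al.(2016)]{kunysz2016}
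Kunysz, A., K. Paluch, and P. Ghosal (2016). Characterisation of strongly stable matchings. In \emph{Proceedings of the 27th ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Manlove(2013)]{manlove2013}
Manlove, D. F. (2013). \emph{Algorithmics of Matching Under Preferences}. World Scientific.

\bibitem[Manlove et~al.(2002)]{manlove2002}
Manlove, D. F., R. W. Irving, K. Iwama, S. Miyazaki, and Y. Morita (2002). Hard variants of stable marriage. \emph{Theoretical Computer Science} 276, 261--279.

\bibitem[Scott(2005)]{scott2005}
Scott, S. (2005). \emph{A Study of Stable Marriage Problems with Ties}. PhD thesis, University of Glasgow.

\bibitem[Spieker(1995)]{spieker1995}
Spieker, B. (1995). The set of super-stable marriages forms a distributive lattice. \emph{Discrete Applied Mathematics} 58, 79--84.

\bibitem[Tsukiyama et~al.(1977)]{tsukiyama1977}
Tsukiyama, S., M. Ide, H. Ariyoshi, and I. Shirakawa (1977). A new algorithm for generating all the maximal independent sets. \emph{SIAM Journal on Computing} 6, 505--517.

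\bibitem[Wu and Roth(2018)]{wu2018}
Wu, Q. and A. E. Roth (2018). The lattice of envy-free matchings. \emph{Games and Economic Behavior} 109, 201--211.

\end{thebibliography}

\end{document}
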